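# Pseudo-likelihood estimation of a quantum Hamiltonian from one copy of its Gibbs state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the couplings of a finite-range Hamiltonian of $n$ qubits in $\mathbb Z^d$ from a single copy of a thermal state. The temperature is arbitrary, and neither uniqueness of the phase nor decay of correlations is assumed. For a linear model with $p$ parameters, a quantum analogue of the pseudo-likelihood score gives a total squared error of order $p$, up to a power of $\log n$. For fixed $p$, and in particular for every translation-invariant model, we obtain the optimal rate $n^{-1/2}$ and a studentized central limit theorem.

## 1 Introduction

Recovering the Hamiltonian of a quantum system from measurements on its Gibbs state is a basic inverse problem of many-body physics. Its theory generally assumes a supply of independent copies of the state. At low temperature even one equilibration may be very slow, and two preparations may end in different phases. It is therefore natural to ask whether the size of one sample can replace repetition.

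Anshu, Arunachalam, Kuwahara and Soleimanifar [1] showed that polynomially many copies suffice at every temperature. Haah, Kothari and Tang [16] obtained accuracy $\varepsilon$ from $O(\varepsilon^{-2}\log n)$ copies at high temperature. Bakshi, Liu, Moitra and Tang [2] gave a polynomial-time algorithm at every temperature, and Chen, Anshu and Nguyen [9] reached nearly $\varepsilon^{-2}\log n$ copies on lattices. Bergamaschi [3] recently developed a stationarity test which also handles metastable states. In these results the accuracy comes from independent copies. Rouzé and Stilck França [21] use spatial averaging to reduce their number, under concentration inequalities that fail at phase coexistence. To our knowledge, estimation at the parametric rate from one copy, at an arbitrary temperature, has remained open for non-commuting Hamiltonians.

For classical systems this question is answered by the pseudo-likelihood of Besag [5]. We start from the argument of Billiot, Coeurjolly and Drouilhet [6] for Gibbs point processes. There, one local equilibrium identity does two jobs: it produces a contrast that identifies the parameter, and it shows that the score of a cell is centred given the exterior. As Jensen and Künsch [17] had shown, this conditional centering can replace mixing; see also [12, 14]. Single-sample rates for inhomogeneous Ising models are due to Chatterjee [8] and to Dagan, Daskalakis, Dikkala and Kandiros [13].

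We carry this scheme over to quantum systems, which have no local conditional distributions and in which the scores at different sites or parameter values cannot be measured jointly. Our two main results hold at every temperature and in every phase.

- For a convex model of dimension $p$, one copy gives $\mathbf E\sum_a(\tilde h_a-h^\star_a)^2\le Cp(\log n)^{8d+4}$, the sum running over all couplings of the system (Proposition 1).
- For fixed $p$, the same copy gives a $\sqrt n$-consistent estimator that is asymptotically normal after studentization (Proposition 2). No measurement can achieve a better rate (Proposition 3).

The measurements are adaptive and act on disjoint boxes of radius at most $\lceil(\log n)^2\rceil$. No partition function is computed. The estimators are explicit, but one constant in their analysis comes from compactness, so we do not obtain the dependence on the temperature.

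Several ingredients are borrowed. Gaussian smoothing in time is classical [7] and is central to [10]. Testing a candidate Hamiltonian through a smoothed equilibrium condition is the idea of [9]. Our positivity formula (11) is a relative of the entropy production identities of [22, 4]. Operator certificates for thermal states appear in [2, 15]. The second stage combines Le Cam's one-step correction, randomized telescoping sums [20] and a Matérn-type thinning.

Section 2 recalls the facts we need on Gibbs states, and Section 3 introduces the score. Consistency is proved in Section 4 and asymptotic normality in Section 5. Section 6 contains examples and lower bounds.

## 2 Background on quantum Gibbs states

### 2.1 Potentials and dynamics

Fix $d,R\ge1$ and $\beta>0$. Unless otherwise stated, the constants $C,c>0$ depend only on these three numbers. Distances are in the sup norm, and $B(x,r)$ is the closed ball of $\mathbb Z^d$. Each site carries a qubit. We write $\mathfrak A_S$ for the operators on a finite set $S$, called local, and $\mathfrak A$ for the norm closure of all local operators. We put $\operatorname{Re}X=(X+X^*)/2$.

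Let $(P_a)_{a\in\mathcal P}$ be the Pauli strings, other than the identity, whose support has diameter at most $R$. Let $\mathcal P_S$ index those supported in $S$. We denote by $|a-x|$ the distance from $x$ to the support of $P_a$, and put $|a|=|a-0|$.

A *potential* is an element $h$ of $\mathbb H_\beta=[-\beta,\beta]^{\mathcal P}$, a space that is compact for the product topology. The inverse temperature is absorbed in $h$. We set
$$H_S(h)=\sum_{a\in\mathcal P_S}h_aP_a,\qquad [H(h),X]=\sum_a h_a[P_a,X]\quad(X\text{ local}).$$

Given a centre $x$ and $k\in\mathbb H_{\beta+1}$, write $H_r(k)=H_{B(x,r)}(k)$ and $\tau^r_t(A)=e^{itH_r(k)}Ae^{-itH_r(k)}$. Let $A\in\mathfrak A_{B(x,r_0)}$ and $r\ge r_0$. The Lieb–Robinson bound [18, 19] gives
$$\|[P_a,\tau^r_t(A)]\|\le C_Ae^{\nu|t|-|a-x|},$$
where $\nu=\nu(d,R,\beta)\ge1$ and $C_A$ also depends on $r_0$ and $\|A\|$. Duhamel's formula then gives $\|\tau^{r+1}_t(A)-\tau^r_t(A)\|\le C_A(1+r)^de^{\nu|t|-r}$. Interpolating with the trivial bound $2\|A\|$, we obtain
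$$\|[P_a,\tau^r_t(A)]\|\le C_Ae^{|t|/4-c|a-x|},\qquad \|\tau^{r+1}_t(A)-\tau^r_t(A)\|\le C_Ae^{|t|/4-cr}.\tag{1}$$

For a width $w>0$ and $z\in\mathbb C$, define
$$A^r(z)=\frac1{w\sqrt\pi}\int e^{-(t-z)^2/w^2}\,\tau^r_t(A)\,dt.\tag{2}$$
This function is entire, with derivative $i[H_r(k),A^r(z)]$. On the strip $|\operatorname{Im}z|\le1$ it is bounded and satisfies (1) with $t=\operatorname{Re}z$, the constant $C_A$ now depending on $w$ too. The limits as $r\to\infty$ are denoted by $\tau_t(A)$ and $A(z)$. They are uniform in $k$, hence norm continuous in $k$.

### 2.2 The KMS condition

A state $\omega$ on $\mathfrak A$ is a *KMS state* for $h$ if $\omega(XY)=\omega(Y\tau_i(X))$ for every $Y$ and every $X$ that is entire for the dynamics of $h$. We call *residual* any finite sum
$$\mathsf R(h)=\sum\operatorname{Re}\big(A(0)Y-YA(i)\big)$$
over triples $(A,Y,w)$, with $A$ and $Y$ local and the dynamics that of $h$. For fixed triples, $\mathsf R(h)$ is continuous in $h$. Its truncation $\mathsf R^r(h)\in\mathfrak A_{B(x,r)}$, defined for large $r$ by using $A^r(z)$, converges to it exponentially fast.

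*A state is KMS if and only if it vanishes on all residuals.* Necessity is clear. Conversely, replacing $Y$ by $iY$ and using density, we get $\omega(A(0)Y)=\omega(YA(i))$ for all $A,Y\in\mathfrak A$ and all $w$. If $A$ is entire, a contour shift shows that $A(i)$ is the smoothing of $\tau_i(A)$, and we let $w\to0$.

### 2.3 Description of the framework

Let $\partial\subset\mathbb Z^d$. We say that $\omega$ is *thermal for $h$ outside $\partial$* if $\omega(X)=\langle\Omega,X\Omega\rangle$ in some representation of $\mathfrak A$ carrying a self-adjoint operator $L$ with the following properties.

**E1.** For local $X,Y$, the vector $X\Omega$ is in the domain of $e^{-L/2}$, and $\langle e^{-L/2}Y\Omega,e^{-L/2}X\Omega\rangle=\omega(XY^*)$.

**E2.** For local $X$ supported outside $\partial$, the vector $X\Omega$ is in the domain of $L$, and $LX\Omega=[H(h),X]\Omega$.

This covers the following situations.

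- *Any KMS state for $h$*, with $\partial=\emptyset$. In the GNS representation $\Omega$ is separating and its modular operator is $e^{-L}$, where $L$ implements the dynamics [7, §§5.3.1, 6.2.1]. Since $\mathfrak A$ is simple, $X\Omega\neq0$ for every $X\ne0$.
- *The same state seen in a finite window $\Lambda$.* We replace $h$ by zero outside $\mathcal P_\Lambda$, and take for $\partial$ the sites within distance $R$ of $\Lambda^c$.
- *A finite system* $\rho\propto\exp(-H_\Lambda(h)-H')$, where $h$ vanishes outside $\mathcal P_\Lambda$ and $H'$ is any Hamiltonian acting on $\partial\subset\Lambda$ and on a finite environment. Take $\Omega=\rho^{1/2}$ and $L=[H_\Lambda(h)+H',\cdot\,]$, and tensor with the tracial state on $\Lambda^c$. The system is *isolated* when $H'=0$ and $\partial=\emptyset$.

For $0\le s\le1$, put $(Y,X)_s=\langle e^{-sL/2}Y\Omega,e^{-sL/2}X\Omega\rangle$. Then $(Y,X)_0=\omega(Y^*X)$ and $(Y,X)_1=\omega(XY^*)$. Since $(X,X)_s$ is convex in $s$,
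$$|(Y,X)_s|\le\|Y\|\,\|X\|.\tag{3}$$
These forms therefore extend to $\mathfrak A$. They are positive definite when $\omega$ is a KMS state.

## 3 Statistical model and inference method

### 3.1 Statistical model

We have access to the qubits of a set $\Lambda$ of $n\ge3$ sites. Vectors of $\mathbb R^{\mathcal P_\Lambda}$ are extended by zero, and $\|v\|$ is their Euclidean norm. The system is in an unknown state $\omega$, thermal for an unknown $h^\star\in[-\beta,\beta]^{\mathcal P_\Lambda}$ outside a known set $\partial$. Each qubit is measured at most once.

A measurement is a finite family $(M_o)$ of positive local operators with sum $1$, and the outcome $o$ has probability $\omega(M_o)$. If the $M_o$ are supported outside $S$, later measurements in $S$ are governed by the random *posterior state*
$$\phi(X)=\omega(XM_o)/\omega(M_o),\qquad X\in\mathfrak A_S.$$
Successive measurements on disjoint sets, each chosen in view of the earlier outcomes, form one measurement on the union. When classical randomization is used, we apply this description conditionally on it.

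### 3.2 The pseudo-likelihood score

Take $w=1$ in (2). For $r\ge1$ and $a\in\mathcal P_{B(x,r)}$, the *local score* at the candidate potential $k$ is
$$D^r_{x,a}(k)=\sum_{A\in\{\sigma^1_x,\sigma^3_x\}}\operatorname{Re}\int\Big(A^r(t)\,[A^r(t),P_a]-[A^r(t),P_a]\,A^r(t+i)\Big)\frac{dt}{\cosh t}.\tag{4}$$
We set $D^r_{x,a}=0$ for the other $a$, and for $r=0$. If $x\in\Lambda$, $a\in\mathcal P_\Lambda$ and $k\in\mathbb R^{\mathcal P_\Lambda}$, this observable acts on $\Lambda\cap B(x,r)$.

**Remark 1.** Suppose that $H_r(k)$ is diagonal, with local energy $\sigma_x^3m$ at $x$, and that $P_a=\sigma^3_xP'$ is diagonal. A direct computation gives
$$D^r_{x,a}(k)=4\pi e^{-2m^2}\cosh^2(m)\;P'(\sigma^3_x+\tanh m).$$
The last factor is the derivative in $k_a$ of minus the conditional log-likelihood of the spin at $x$. Thus (4) extends Besag's score, with a positive weight.

### 3.3 Main statistical tools

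Write $\Delta^r_{x,a}=D^r_{x,a}-D^{r-1}_{x,a}$ and $\partial_b=\partial/\partial k_b$.

**Lemma 1.** *For $k\in\mathbb H_\beta$,*
$$\|\Delta^r_{x,a}(k)\|+\|\partial_b\Delta^r_{x,a}(k)\|\le Ce^{-cr},\qquad\|\partial_b\partial_{b'}D^r_{x,a}(k)\|\le C.\tag{5}$$

*Proof.* The first and second derivatives of $\tau^r_t(A)$ in the couplings have norms at most $2|t|$ and $4t^2$. This gives the last bound, for all real $k$.

The bound on $\Delta^r_{x,a}$ holds on $\mathbb H_{\beta+1}$ by (1). We use the second inequality of (1) if $a\in\mathcal P_{B(x,r-1)}$, and the first otherwise, since then $|a-x|\ge r-R$. Finally, Taylor's formula gives $\|\partial_b\Delta^r_{x,a}\|\le Ce^{-cr}/s+Cs$ for $0<s\le1$. Take $s=e^{-cr/2}$. ∎

The increment $\Delta^r_{x,a}$ vanishes unless $a\in\mathcal P_{B(x,r)}$, and involves only the couplings in that ball. Hence $D_{x,a}=\sum_r\Delta^r_{x,a}$ and its derivatives $\partial_bD_{x,a}$ exist and are continuous on $\mathbb H_\beta$. They satisfy $\|D_{x,a}\|\le Ce^{-c|a-x|}$ and $\|\partial_bD_{x,a}\|\le Ce^{-c|a-x|-c|b-x|}$.

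The next identity plays the role of the Campbell–Glötzl formula in [6].

**Lemma 2.** *Let $\omega$ be thermal for $h$ outside $\partial$, and let $B(x,r)\cap\partial=\emptyset$.*

*(a) If $A^r(z)$ is built from $k$, then for every local $W$ and real $t$,*
$$\omega\big(A^r(t)W^*-W^*A^r(t+i)\big)=\int_0^1\big(W,[H_r(k)-H(h),A^r(t+iu)]\big)_{1-u}\,du.\tag{6}$$

*(b) Let $Z$ be $D^r_{x,a}(h)$, or a truncated residual $\mathsf R^r(h)$ centred at $x$. Let $F$ be a local operator supported outside $B(x,r)$, and let $\phi$ be the posterior state after any measurement outside $B(x,r)$. Then*
$$|\omega(ZF)|\le Ce^{-cr}\|F\|,\qquad \mathbf E|\phi(Z)|\le Ce^{-cr}.\tag{7}$$
*For a residual, $C$ depends on the triples that define it.*

*Proof.* (a) For $X\in\mathfrak A_{B(x,r)}$, the spectral theorem and **E1** show that $s\mapsto(W,X)_s$ is continuous on $[0,1]$ and differentiable inside. By **E2** its derivative is $-(W,[H(h),X])_s$. Moreover,
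$$\frac d{du}A^r(t+iu)=-[H_r(k),A^r(t+iu)].$$
Integrating the derivative of $u\mapsto(W,A^r(t+iu))_{1-u}$ over $[0,1]$ gives (6).

(b) Take $k=h$ and $W^*=YF$ with $Y\in\mathfrak A_{B(x,r)}$. Since $F$ commutes with $A^r(z)$, the left side of (6) is $\omega\big((A^r(t)Y-YA^r(t+i))F\big)$. On the right side, only strings that cross the boundary of the ball contribute. By (1) and (3), it is at most $C\|Y\|\|F\|e^{|t|/4-cr}$ in modulus.

If $X$ commutes with $F$, then $\omega(X^*F)=\overline{\omega(XF^*)}$, so the same bound holds for real parts. Summing, or integrating against $dt/\cosh t$, proves the first inequality. For the second,
$$\mathbf E|\phi(Z)|=\sum_o|\omega(ZM_o)|=\omega(ZF)\quad\text{with } F=\sum_o\pm M_o,\ \|F\|\le1.\qquad∎$$

We also use the matrix Chernoff bound [23, Theorem 1.1]. If $M_1,\dots,M_T$ are independent positive $p\times p$ matrices with $\|M_j\|\le b$ and $\|\sum\mathbf EM_j\|\le m$, then $\mathbf P(\|\sum M_j\|\ge t)\le p(em/t)^{t/b}$ for $t\ge m$.

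## 4 Consistency of the estimator

Set
$$\ell=\lceil(\log n)^2\rceil,\qquad T=\lfloor n\ell^{-2d-1}\rfloor,\qquad\eta=\ell^{2d+2},\qquad N=|\mathcal P_{B(0,\ell)}|.$$
Choose a site $z_a$ in the support of each $P_a$, and put $\|v\|_G^2=\sum_{a:z_a\in G}v_a^2$ for $G\subset\mathbb Z^d$. We make two assumptions.

**C1.** The vector $h^\star$ belongs to a known compact convex set $\mathcal H\subset[-\beta,\beta]^{\mathcal P_\Lambda}$, and $\mathcal H-\mathcal H$ spans a space $\mathcal V$ of dimension $p\ge1$.

**C2.** If $\partial^\ell$ is the set of sites within distance $\ell$ of $\partial$, then $\|v\|^2_{\partial^\ell}\le\frac14\|v\|^2$ for all $v\in\mathcal V$.

Assumption **C2** says that no parameter is concentrated next to the unknown environment. It is void for an isolated system.

The estimator is a stochastic approximation scheme. Start from any $k_0\in\mathcal H$, and do the following for $j=1,\dots,T$.

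1. Draw $x_j$ uniformly in $\Lambda$, then $a_j$ uniformly in $\mathcal P_{B(x_j,\ell)}$.
2. Let $G_j$ be the set of $x\in\Lambda$ such that $B(x,\ell)$ meets neither $\partial$ nor any $B(x_i,\ell)$ with $i<j$. If $x_j\notin G_j$ or $a_j\notin\mathcal P_\Lambda$, put $y_j=0$ and $k_j=k_{j-1}$.
3. Otherwise, measure $D^\ell_{x_j,a_j}(k_{j-1})$ and call the result $y_j$. Let $k_j$ be the Euclidean projection on $\mathcal H$ of $k_{j-1}-\eta Ny_j\mathbf e_{a_j}$, where $\mathbf e_a$ is a coordinate vector.

We put $\tilde h=k_T$.

**Proposition 1.** *Under* **C1** *and* **C2**,
$$\mathbf E\|\tilde h-h^\star\|^2\le C\,p\,(\log n)^{8d+4},\tag{8}$$
*where $C$ depends only on $d$, $R$ and $\beta$.*

Since $\|\tilde h-h^\star\|^2\le Cn$, we may assume that $n$ is large. We first show that the score points in the right direction in every KMS state. We then turn this into an operator inequality, which can be applied to posterior states.

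Define
$$|v|_x^2=\sum_{|a-x|=0}v_a^2,\qquad[v]_x^2=\sum_a(1+|a-x|)^{-d-1}v_a^2,\qquad g_x(v)=|v|_x^2-\epsilon[v]_x^2.$$
Here $\epsilon\in(0,1)$ is fixed so that $\epsilon\sum_{x\in\mathbb Z^d}[v]_x^2\le\frac18\|v\|^2$. Then, for every $G$,
$$\sum_{x\in G}g_x(v)\ge\|v\|_G^2-\tfrac18\|v\|^2.\tag{9}$$

Let $s_0=\sup\{[k-h]_0:h,k\in\mathbb H_\beta\}$, which is finite, and
$$\mathcal X=\{(h,e,s):\ h\in\mathbb H_\beta,\ h+se\in\mathbb H_\beta,\ [e]_0\le1,\ 0\le s\le s_0\}.$$
This set is compact for the product topology. On it we define
$$Q(h,e,s)=\sum_{a,b}e_ae_b\int_0^1\partial_bD_{0,a}(h+\lambda se)\,d\lambda .$$
Since $|e_a|\le(1+|a|)^{(d+1)/2}$, the series converges uniformly and $Q$ is norm continuous. Note that $sQ=\sum_ae_a\big(D_{0,a}(h+se)-D_{0,a}(h)\big)$.

**Lemma 3.** *Let $(h,e,s)\in\mathcal X$ and let $\omega$ be a KMS state for $h$. Then $\omega(Q)\ge0$, and $\omega(Q)>0$ if $|e|_0>0$.*

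*Proof.* Apply (6) with $W=[P_a,A^r(t)]$, and write $H_r(k)-H(h)=H_r(k-h)+(H_r(h)-H(h))$. Letting $r\to\infty$ with the help of (1) and (3), we get, for $k\in\mathbb H_\beta$,
$$\omega(D_{0,a}(k))=\sum_b(k_b-h_b)M_{ab}(k),\tag{10}$$
where
$$M_{ab}(k)=\sum_A\operatorname{Re}\int_0^1\!\!\int\big([P_a,A(t)],[P_b,A(t+iu)]\big)_{1-u}\frac{dt\,du}{\cosh t}.$$
The functions $M_{ab}$ are continuous and bounded by $Ce^{-c|a|-c|b|}$.

We claim that $\omega(Q)=\sum e_ae_bM_{ab}(k)$ with $k=h+se$. For $s>0$ this follows directly from (10). For $s=0$, differentiating (10) at $k=h$ gives $\omega(\partial_bD_{0,a}(h))=M_{ab}(h)$.

Put $Z_A(z)=\sum_ae_a[P_a,A(z)]$. For fixed $u$, the function $z\mapsto(Z_A(\bar z),Z_A(z+iu))_{1-u}$ is entire, and it is $O(e^{|\operatorname{Re}z|/2})$ for $-u/2\le\operatorname{Im}z\le0$. Shifting the contour to $\operatorname{Im}z=-u/2$ yields
$$\omega(Q)=\sum_A\int_0^1\!\!\int\frac{\cosh t\,\cos(u/2)}{|\cosh(t-iu/2)|^2}\,\big(Z_A(t+\tfrac{iu}2),Z_A(t+\tfrac{iu}2)\big)_{1-u}\,dt\,du\ \ge0.\tag{11}$$

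Suppose that (11) vanishes. The forms are positive definite, so $Z_A$ vanishes on an open set, hence everywhere. Let $Z^0_A(t)=\sum_ae_a[P_a,\tau_t(A)]$, which is continuous and $O(e^{|t|/4})$. By (2), the equalities $Z_A(iy)=0$ for $y\in\mathbb R$ say that $e^{-t^2}Z_A^0(t)$ has zero Fourier transform. Therefore
$$\sum_ae_a[P_a,A]=Z_A^0(0)=0\qquad\text{for }A=\sigma^1_0,\sigma^3_0.$$
The nonzero commutators $[P_a,A]=2P_aA$ are linearly independent, and every string acting on the site $0$ anticommutes with one of the two choices of $A$. Hence $|e|_0=0$. ∎

**Lemma 4.** *There are $c_*>0$ and finitely many residuals $\mathsf R_1,\dots,\mathsf R_m$, depending only on $d,R,\beta$, such that for each $(h,e,s)\in\mathcal X$ there is an $i$ with*
$$Q(h,e,s)\ge c_*(|e|_0^2-\epsilon)+\mathsf R_i(h)\tag{12}$$
*as operators.*

*Proof.* Fix $h$, and let $X=X^*$ have positive expectation in every KMS state for $h$. We claim that $X-\mathsf R(h)$ is positive and invertible for some residual $\mathsf R$.

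The residuals form a real vector space. If the claim fails, the Hahn–Banach theorem separates its translate by $X$ from the open cone of positive invertible elements. The separating functional is nonzero and positive, vanishes on all residuals, and is nonpositive at $X$. After normalization it is a KMS state by Section 2.2, a contradiction.

By Lemma 3, the claim applies to $Q$ at each point of the compact set $\mathcal X\cap\{|e|_0^2\ge\epsilon/2\}$. By continuity, a positive lower bound on $Q-\mathsf R(h)$ persists in a neighbourhood of the point. A finite subcover provides $c_*>0$ and finitely many residuals such that, at each point of this set, $Q-\mathsf R_i(h)\ge c_*$ for some $i$.

The same argument applies to $Q+c_*\epsilon/2$ on all of $\mathcal X$. It provides finitely many further residuals such that, at each point, $Q-\mathsf R_i(h)\ge-c_*\epsilon/2$ for some $i$. As $|e|_0\le1$, the first bound gives (12) when $|e|_0^2\ge\epsilon/2$, and the second gives it otherwise. ∎

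Let $\mathsf R_{x,i}$ be obtained by translating the triples of $\mathsf R_i$ by $x$. For a state $\phi$ on $\mathfrak A_{B(x,\ell)}$, put
$$\delta_x(\phi)=\sum_a|\phi(D^\ell_{x,a}(h^\star))|+\sum_i|\phi(\mathsf R^\ell_{x,i}(h^\star))|.$$
If $B(x,\ell)\cap\partial=\emptyset$ and $\phi$ is the posterior state after a measurement outside $B(x,\ell)$, then (7) gives
$$\mathbf E\,\delta_x(\phi)\le Ce^{-c\ell}.\tag{13}$$
This is smaller than any power of $1/n$.

**Lemma 5.** *Let $\phi$ be any state on $\mathfrak A_{B(x,\ell)}$. For $k\in\mathbb H_\beta$ and $v=k-h^\star$,*
$$\sum_av_a\,\phi(D^\ell_{x,a}(k))\ge c_*g_x(v)-C\delta_x(\phi)-Ce^{-c\ell}.\tag{14}$$
*For any $v$ with $\sup_a|v_a|\le1$, the same lower bound holds for $\sum_{a,b}v_av_b\,\phi(\partial_bD^\ell_{x,a}(h^\star))$.*

*Proof.* We may take $x=0$ and $v\ne0$. Put $s=[v]_0$ and $e=v/s$. Multiplying (12) by $s^2$ gives
$$\sum_av_aD_{0,a}(k)\ge c_*g_0(v)+\sum_av_aD_{0,a}(h^\star)+s^2\mathsf R_i(h^\star).$$
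Truncating each operator at radius $\ell$ costs $Ce^{-c\ell}$ in norm. We then apply $\phi$ and use the boundedness of $s$ and of the $v_a$. The second assertion follows in the same way from (12) at the point $(h^\star,e,0)$. ∎

The defect $\delta_x(\phi)$ does not involve $k$. This is what allows $k$ to depend on earlier outcomes. It remains to check that the boxes already used do not hide a direction of $\mathcal V$.

**Lemma 6.** *Let $\mathcal B=\bigcup_{j\le T}B(x_j,2\ell)$. With probability at least $1-Cne^{-c\ell}$, every $v\in\mathcal H-\mathcal H$ satisfies*
$$\|v\|_{\mathcal B}^2\le\tfrac18\|v\|^2+Cp\ell^{d+1}.$$

*Proof.* Let $\Pi$ be the orthogonal projection on $\mathcal V$. Call $a$ light if $\Pi_{aa}\le\ell^{-d-1}$. At most $p\ell^{d+1}$ indices are not light, and each contributes at most $4\beta^2$.

The light indices contribute at most $v^T(\sum_jM_j)v$, where $M_j$ is the sum of $\Pi\mathbf e_a\mathbf e_a^T\Pi$ over the light $a$ with $z_a\in B(x_j,2\ell)$. These operators on $\mathcal V$ are independent, and
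$$\|M_j\|\le\operatorname{tr}M_j\le C/\ell,\qquad\Big\|\sum_j\mathbf EM_j\Big\|\le T(4\ell+1)^d/n\le C\ell^{-d-1}.$$
Apply the matrix Chernoff bound with $t=1/8$, noting that $p\le Cn$. ∎

**Proof of Proposition 1.** Put $v_j=k_j-h^\star$. Replacing $\mathbf e_{a_j}$ by $\Pi\mathbf e_{a_j}$ does not change the projection on $\mathcal H$, and this projection is a contraction. Hence
$$\|v_j\|^2\le\|v_{j-1}\|^2-2\eta Ny_j(v_{j-1})_{a_j}+\eta^2N^2y_j^2\,\Pi_{a_ja_j}.$$
We have $|y_j|\le C$ and $\mathbf P(a_j=a)\le(2\ell+1)^d/(nN)\le1/n$. The last term therefore has mean at most $C\eta^2\ell^{2d}p/n$.

Given the first $j-1$ steps, the mean of $Ny_j(v_{j-1})_{a_j}$ is
$$\frac1n\sum_{x\in G_j}\sum_a(v_{j-1})_a\,\phi_x\big(D^\ell_{x,a}(k_{j-1})\big),$$
where $\phi_x$ is the posterior state on $B(x,\ell)$. The set $G_j$ depends only on the classical draws, so (13) applies conditionally on them. Moreover $\Lambda\setminus G_j\subset\partial^\ell\cup\mathcal B$. By (14), (9), **C2** and Lemma 6, the expectation of the last display is at least
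$$\frac1n\Big(\frac{c_*}2\,\mathbf E\|v_{j-1}\|^2-Cp\ell^{d+1}\Big).$$
On the exceptional event of Lemma 6 we have used $\|v_{j-1}\|^2\le Cn$. Consequently,
$$\mathbf E\|v_j\|^2\le\Big(1-\frac{c_*\eta}n\Big)\mathbf E\|v_{j-1}\|^2+\frac\eta n\,Cp\ell^{4d+2}.$$
For large $n$ we have $c_*\eta\le n$ and $\eta T/n\ge\ell/2$. Iteration gives $\mathbf E\|v_T\|^2\le Cne^{-c_*\ell/2}+Cp\ell^{4d+2}$, which is (8). ∎

**Remark 2.** The proof uses only that $y_j$ is bounded and has the right mean. By (2) and (4), $D^\ell_{x,a}$ is the real part of an integral of products of three unitaries, $\tau^\ell_t(A)$, $\tau^\ell_{t'}(A)$ and $P_a$, against a complex measure of bounded total variation with exponential tails. Each step can thus be carried out by one Hadamard test, which evolves one box under a known Hamiltonian for a time of bounded mean.

## 5 Asymptotic normality of the estimator

We now fix $p$ and let $n\to\infty$. The region, the model, the true parameter and the state may all vary with $n$. Constants may also depend on $p$ and on the number $\mu$ below.

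**N1.** We have $h^\star=h(\theta^\star)$, where $h(\theta)=h^0+\sum_{j=1}^p\theta_jf^{(j)}$ is a known map from a compact convex set $\Theta\ni\theta^\star$ into $[-\beta,\beta]^{\mathcal P_\Lambda}$, and $|f^{(j)}_a|\le1$.

**N2.** For some fixed $\mu>0$ and all $y\in\mathbb R^p$, $\ \|\sum_jy_jf^{(j)}\|^2\ge\mu n\|y\|^2$.

**N3.** At most $n/\ell$ sites of $\Lambda$ lie within distance $\ell^2$ of $\partial$.

These assumptions imply **C1**, and **C2** for large $n$. They also bound the diameter of $\Theta$. Running the scheme of Section 4 as a first stage, we obtain $\tilde\theta\in\Theta$ with
$$\mathbf E\|\tilde\theta-\theta^\star\|^2\le C\ell^{4d+2}/n.\tag{15}$$

*The cells.* Tile $\mathbb Z^d$ by cubes $\Gamma$ of side $\ell^2$. The *core* $\Gamma^\circ$ is the set of $x\in\Lambda$ with $B(x,\ell)\subset\Gamma$. By averaging over shifts, we may choose the tiling so that at most $2dn/\ell$ sites of $\Lambda$ lie in no core. A cell is *free* if it meets neither $\partial$ nor any $B(x_j,\ell)$, $j\le T$. Each such ball meets at most $2^d$ cells. Hence the union $G$ of the cores of the free cells satisfies
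$$|\Lambda\setminus G|\le Cn/\ell.\tag{16}$$

*The observables.* Let $D^r_x(\theta)$ be the vector with entries $\sum_af^{(j)}_aD^r_{x,a}(h(\theta))$, and let $\Delta^r_x=D^r_x-D^{r-1}_x$. By Lemma 1, the $p'=p+p^2$ entries of the array $(\Delta^r_x,\nabla\Delta^r_x)$ have norm at most $C_1e^{-c_1r}$, and $\|\nabla^2D^r_x\|\le Cr^{3d}$. Fix $\kappa>0$ with $\kappa\sum_{r\ge1}(4r+1)^de^{-c_1r}\le\frac12$, and put $b=2p'C_1/\kappa$.

*The second stage.* In each free cell, using fresh classical randomness, we proceed as follows.

1. Give the sites of the core independent radii $r_x\in\{0,\dots,\ell\}$, with $\mathbf P(r_x=r)=\kappa e^{-c_1r}$ for $r\ge1$.
2. Call $x$ *active* if $r_x\ge1$ and no other site $y$ of the core has both $r_y\ge r_x$ and $|x-y|\le2r_y$. The balls $B(x,r_x)$ of the active sites are disjoint. By a union bound, the probability $q_{x,r}$ that $x$ is active with radius $r$ is at least $\frac\kappa2e^{-c_1r}$.
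3. At an active site $x$ of radius $r$, choose uniformly one entry of $(\Delta^r_x(\tilde\theta),\nabla\Delta^r_x(\tilde\theta))$. Let $O$ be this entry multiplied by $p'/q_{x,r}$, so that $\|O\|\le b$. Perform the measurement $\frac12(1\pm O/2b)$ with output $\pm2b$.

The output is stored in the corresponding entry of $(Y_x,J_x)\in\mathbb R^p\times\mathbb R^{p\times p}$. The other entries are zero, and $(Y_x,J_x)=0$ at all other sites. Define
$$\hat J=\frac1n\sum_xJ_x,\qquad\hat\theta=\tilde\theta-\hat J^{-1}\frac1n\sum_xY_x,\qquad\hat\Sigma=\frac1n\sum_\Gamma\Big(\sum_{x\in\Gamma}Y_x\Big)\Big(\sum_{x\in\Gamma}Y_x\Big)^T,$$
with $\hat\theta=\tilde\theta$ if $\hat J$ is singular.

**Proposition 2.** *Under* **N1** *to* **N3**, *the matrices $\hat J$ and $\hat\Sigma$ are invertible with probability tending to one, the sequence $\sqrt n(\hat\theta-\theta^\star)$ is tight, and*
$$\sqrt n\;\hat\Sigma^{-1/2}\hat J\,(\hat\theta-\theta^\star)\longrightarrow\mathcal N(0,I_p)\quad\text{in distribution.}$$

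Since the sequence of models is arbitrary, these conclusions are uniform in the parameter and in the state. For the proof, put
$$\xi_x=Y_x+J_x(\theta^\star-\tilde\theta),\qquad s_\Gamma=n^{-1/2}\sum_{x\in\Gamma}\xi_x,\qquad S=\sum_\Gamma s_\Gamma,\qquad\Sigma=\sum_\Gamma s_\Gamma s_\Gamma^T.$$
The $\xi_x$ are bounded. From the definitions, the first identity holding when $\hat J$ is invertible,
$$\sqrt n\,\hat J(\hat\theta-\theta^\star)=-S,\qquad\|\Sigma-\hat\Sigma\|\le C\ell^{2d}\|\tilde\theta-\theta^\star\|.\tag{17}$$
Put also $\tilde D^r_x=D^r_x(\tilde\theta)+\nabla D^r_x(\tilde\theta)(\theta^\star-\tilde\theta)$. For $r\le\ell$, Taylor's formula gives
$$\|\tilde D^r_x-D^r_x(\theta^\star)\|\le C\ell^{3d}\|\tilde\theta-\theta^\star\|^2.\tag{18}$$

Finally, let $\mathcal F$ be generated by the first stage and by the data of some cells other than $\Gamma$. Suppose that $\Gamma$ is free, let $\phi$ be its posterior state, and let $x\in\Gamma^\circ$. Averaging over the radii and the chosen entry makes the increments telescope:
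$$\mathbf E[(Y_x,J_x)\mid\mathcal F]=\big(\phi(D^\ell_x(\tilde\theta)),\ \phi(\nabla D^\ell_x(\tilde\theta))\big).\tag{19}$$

**Lemma 7.** *Let $\mathcal F_\Gamma$ be generated by the first stage and by all cells other than $\Gamma$. Then*
$$\sum_\Gamma\mathbf E\big\|\mathbf E[s_\Gamma\mid\mathcal F_\Gamma]\big\|\le C\ell^{7d+2}n^{-1/2},\qquad\mathbf E\operatorname{tr}\Sigma\le C.$$

*Proof.* By (19), the conditional mean of $\xi_x$ is $\phi(\tilde D^\ell_x)$. The first bound follows from (18), (15) and (13).

For the second, take distinct sites $x,y$ in the core of a free cell. Put $m=|x-y|$ and $m'=\min(\ell,\lfloor m/4\rfloor)$. Condition on the first stage, with posterior state $\phi$. Let $E_{x,r}$ be the event that $x$ is active with radius $r$, and let $\tilde\Delta^r_x=\tilde D^r_x-\tilde D^{r-1}_x$, so that $\|\tilde\Delta^r_x\|\le Cq_{x,r}$. The conditional mean of $\xi_x\cdot\xi_y$ is
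$$\sum_{r,r'}\frac{\mathbf P(E_{x,r}\cap E_{y,r'})}{q_{x,r}\,q_{y,r'}}\;\phi\big(\tilde\Delta^r_x\cdot\tilde\Delta^{r'}_y\big).$$
The terms with $\max(r,r')>m'$ contribute $O(e^{-cm})$.

A site $z$ can deactivate $x$ only if $r_z\ge|z-x|/2$. Outside an event of probability $Ce^{-cm}$, the status of $x$ is therefore the one computed from the radii at distance less than $m/2$ from $x$. The same holds for $y$, and these two families of radii are independent. Hence
$$\sum_{r,r'}\big|\mathbf P(E_{x,r}\cap E_{y,r'})-q_{x,r}q_{y,r'}\big|\le Ce^{-cm}.$$
Using (18), we find that the conditional mean equals
$$\phi\big(D^{m'}_x(\theta^\star)\cdot D^{m'}_y(\theta^\star)\big)+O\big(e^{-cm}+\ell^{3d}\|\tilde\theta-\theta^\star\|^2\big).$$

Now average over the outcomes of the first stage, keeping its classical draws fixed. This replaces $\phi$ by $\omega$, and the main term becomes $O(e^{-cm'})$ by (7). Summing over $x$ and $y$, including the bounded diagonal terms, gives
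$$\mathbf E\operatorname{tr}\Sigma\le C\big(1+\ell^{2d}e^{-c\ell}+\ell^{5d}\,\mathbf E\|\tilde\theta-\theta^\star\|^2\big)\le C.\qquad∎$$

**Lemma 8.** *There is $c_2>0$ such that, with probability tending to one, $y^T\hat Jy\ge c_2$ and $y^T\hat\Sigma y\ge2c_2$ for all unit vectors $y$.*

*Proof.* Order the cells with nonempty core, of which there are at most $n$, and reveal them one by one after the first stage. Each contributes at most $C\ell^{4d}/n$ to $\hat J$ and to $\hat\Sigma$. By orthogonality of martingale increments, replacing every contribution by its conditional mean given the past produces an error $O(\ell^{4d}n^{-1/2})$ in $L^2$.

For $\hat J$, use (19) and replace $\tilde\theta$ by $\theta^\star$, at a cost $C\ell^{3d}\|\tilde\theta-\theta^\star\|$. Put $v=\sum_jy_jf^{(j)}$ and apply the second part of Lemma 5 to $v/\sqrt p$. By (13), (9), (16) and **N2**, uniformly in the unit vector $y$,
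$$y^T\hat Jy\ge\frac{c_*}n\Big(\|v\|_G^2-\frac18\|v\|^2\Big)-o_{\mathbf P}(1)\ge\frac78c_*\mu-o_{\mathbf P}(1).$$

For $\hat\Sigma$, note that the measurement in step 3 can be realized in two steps. One first measures $O$, obtaining $o\in[-b,b]$, and then tosses an independent coin with values $\pm2b$ and mean $o$. Given everything except these coins, the outputs of a cell are independent, each with variance at least $3b^2$. For a free cell, therefore,
$$\mathbf E\Big[\Big(y\cdot\sum_{x\in\Gamma}Y_x\Big)^2\,\Big|\,\text{past}\Big]\ge\frac{3b^2}{p'}\sum_{x\in\Gamma^\circ}q_{x,1}\ge c\,|\Gamma^\circ|.$$
Summing over the free cells and using (16) concludes the proof. ∎

**Proof of Proposition 2.** We use the characteristic function argument for conditionally centred fields [17, 12]. For a symmetric matrix $M$, let $\Phi(M)=\max(M,c_2)^{-1/2}$, defined by functional calculus. This map is bounded and Lipschitz. Put $W=\Phi(\Sigma)S$ and $\psi(t)=\mathbf Ee^{it\cdot W}$.

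We have $\|s_\Gamma\|\le C|\Gamma^\circ|/\sqrt n$, so that
$$\|S\|\le C\sqrt n,\qquad\sum_\Gamma\|s_\Gamma\|^3\le C\ell^{4d}n^{-1/2}.$$
Since $S-s_\Gamma$ is $\mathcal F_\Gamma$-measurable, Lemma 7 gives
$$\mathbf E\|S\|^2=\mathbf E\operatorname{tr}\Sigma+\sum_\Gamma\mathbf E[s_\Gamma\cdot(S-s_\Gamma)]\le C\ell^{7d+2}.$$

Let $F(S,\Sigma)=e^{it\cdot\Phi(\Sigma)S}\,\Phi(\Sigma)$. Then $\nabla\psi(t)=i\sum_\Gamma\mathbf E[F(S,\Sigma)s_\Gamma]$. Locally uniformly in $t$,
$$F(S,\Sigma)=F(S-s_\Gamma,\Sigma-s_\Gamma s_\Gamma^T)+i\big(t\cdot\Phi(\Sigma)s_\Gamma\big)F(S,\Sigma)+O\big((1+\|S\|)\|s_\Gamma\|^2\big).$$
The first term on the right is bounded and $\mathcal F_\Gamma$-measurable, so its total contribution to $\nabla\psi$ tends to zero by Lemma 7. So does that of the remainder, by the bounds above. We are left with
$$\nabla\psi(t)=-\mathbf E\big[e^{it\cdot W}\,\Phi(\Sigma)\Sigma\,\Phi(\Sigma)\big]t+o(1).$$

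The matrix $\Phi(\Sigma)\Sigma\,\Phi(\Sigma)$ has norm at most one. By Lemma 8, (15) and (17), it equals $I_p$ with probability tending to one. Hence $\nabla\psi(t)=-t\psi(t)+o(1)$ locally uniformly, and integration along rays gives $\psi(t)\to e^{-\|t\|^2/2}$.

Thus $\Sigma^{-1/2}S\to\mathcal N(0,I_p)$. Since $\Sigma$ is tight, so is $S$, and (17) allows us to replace $\Sigma$ by $\hat\Sigma$. Finally, $\|\hat J^{-1}\|\le1/c_2$ with probability tending to one. The first identity in (17) gives both conclusions. ∎

## 6 Some examples

### 6.1 Translation-invariant and disordered models

Let $\Lambda$ be a cube. Let $f^{(1)},\dots,f^{(p)}$ be the indicators in $\mathcal P_\Lambda$ of the translation classes of Pauli strings, with $h^0=0$ and $\Theta=[-\beta,\beta]^p$. These vectors are orthogonal, with squared norms $n(1-o(1))$, so **N1** and **N2** hold for large $n$. If $\partial$ lies within distance $R$ of $\Lambda^c$, only $O(\ell^2n^{1-1/d})$ sites are counted in **N3**, which therefore holds too.

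**Corollary 1.** *Every translation-invariant finite-range qubit Hamiltonian on $\mathbb Z^d$ can be estimated at rate $n^{-1/2}$, with asymptotically exact confidence ellipsoids, from one cube of $n$ sites in one copy of any of its KMS states. The same holds for finite-volume Gibbs states with unknown boundary terms.*

Here the inverse temperature is included in the Hamiltonian, and only the bounds $R$ and $\beta$ need be known. The state itself need not be translation invariant or extremal. Ordered phases, critical points and mixtures of phases are all covered.

Known disorder is allowed as well. For instance, Proposition 2 applies to the quantum Edwards–Anderson model
$$\theta_1\sum_{x\sim y}\varepsilon_{xy}\sigma^3_x\sigma^3_y+\theta_2\sum_x\sigma^1_x$$
for every realization of the signs $\varepsilon_{xy}=\pm1$.

### 6.2 Several copies

Place $m$ independent copies of an isolated system of $n_0$ qubits side by side in $\mathbb Z^d$. They form one isolated system with the same $p$ parameters. Proposition 1 then bounds the mean squared error on the couplings of one copy by $C(p/m)\log^{8d+4}(mn_0)$. Learning from many copies is thus the special case in which the model is periodic and disconnected.

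### 6.3 Optimality of the rates

The factor $p$ in (8) cannot be improved in general. Independent spins, divided into $p$ groups with one unknown field per group, give $p$ separate binomial problems. Each contributes at least a constant to the minimax risk. For fixed $p$, the rate is optimal in every part of the phase diagram.

**Proposition 3.** *Consider an isolated system satisfying* **N1**, *and a segment of fixed length $\varrho>0$ in $\Theta$. For large $n$ and for any estimator based on any measurement of one copy, there is a point $\theta$ of the segment at which the error is at least $c\sqrt{\varrho/n}$ with probability at least $1/4$.*

*Proof.* Divide the segment into steps of length $\delta$ in the unit direction $y$, and let $\rho_0,\rho_1,\dots$ be the corresponding Gibbs states. Put $V=H_\Lambda(\sum_jy_jf^{(j)})$, so that $\|V\|\le Cn$. The relative entropies satisfy
$$\mathsf S(\rho_i\|\rho_{i+1})+\mathsf S(\rho_{i+1}\|\rho_i)=\delta\operatorname{tr}\big((\rho_i-\rho_{i+1})V\big).$$
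The right sides telescope, so one of them is at most $2Cn\delta^2/\varrho$. Take $\delta$ of order $\sqrt{\varrho/n}$, with a small enough constant. By Pinsker's inequality, the two laws of the estimator for this pair are at total variation distance at most $1/2$. Under one of them, the error is at least $\delta/2$ with probability at least $1/4$. ∎
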